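\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Hill operators with an analytic potential]
{Instability zones of the Hill operator with an analytic potential
do not collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Hill operators $L_z y=-y''+zv(x)y$, $z\in\R$, where $v$ is
real-analytic and has least period $\pi$. We prove that no spectral gap is
closed for all $z$. Consequently, all gaps of $L_z$ are open for all but
countably many $z$. Nothing is assumed about the critical points or the
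symmetry of $v$, so the theorem covers every real trigonometric polynomial of
least period $\pi$. It fails for $C^\infty$ potentials. The method also shows
that one end of one gap, known as a function of $z$, determines an analytic
potential up to translation and reflection.
\end{abstract}

\maketitle

\section{Introduction. Main Results.}

For a real $\pi$-periodic function $v$ and a real coupling constant $z$, the
spectrum of the operator
\begin{equation}\label{i1}
L_z y=-y''+zv(x)y,\qquad x\in\R,
\end{equation}
is a half-line $[\lambda_0,\infty)$ from which the gaps, or instability zones,
$(\lambda_n^-,\lambda_n^+)$ are removed. Here
\begin{equation}\label{i2}
\lambda_0(z)<\lambda_1^-(z)\le\lambda_1^+(z)<
\lambda_2^-(z)\le\lambda_2^+(z)<\cdots
\end{equation}
are the periodic and antiperiodic eigenvalues on $[0,\pi]$; see \cite{MW}. As
$z$ varies, the $n$-th gap sweeps out a region in the $(\lambda,z)$-plane,
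called the $n$-th tongue. Its width
$\gamma_n(z)=\lambda_n^+(z)-\lambda_n^-(z)$ either has only isolated zeros or
vanishes identically. In the second case we say that the tongue
\emph{collapses}.

E. L. Ince \cite{I} proved that for $v=\cos 2x$ every gap is open whenever
$z\ne0$. For this potential the size of $\gamma_n$ was found by D. Levy and
J. Keller \cite{LK} as $z\to0$, and by E. Harrell \cite{Har} and J. Avron and
B. Simon \cite{AS} as $n\to\infty$. P. Djakov and B. Mityagin \cite{DM}
obtained both asymptotics for the two term potential
\begin{equation}\label{i3}
-4\alpha t\cos2x-2\alpha^2\cos4x .
\end{equation}
Here Ince's statement already fails: if $t$ is an integer, infinitely many
gaps are closed \cite{MW,DM2}. For trigonometric polynomials of higher degree
there are the high energy formulas of A. Grigis \cite{Gr}, and the expansion
of $\gamma_n$ as a sum over walks \cite{DM}. In both, the terms may cancel.

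There is one evident cause of collapse. If $v$ has period $\pi/m$, then
$\gamma_n\equiv0$ for all $n$ not divisible by $m$. Conversely, if \emph{all}
these gaps are closed for one $z\neq0$, then $v$ has period $\pi/m$; see
G. Borg \cite{Bo} and H. Hochstadt \cite{Ho}. B. Simon \cite{Si} showed that
all gaps are open for a Baire generic smooth potential. The shape of the
tongues was studied by V. I. Arnold \cite{Ar} and by H. Broer and M. Levi
\cite{BL} for small $z$, and by M. Weinstein and J. Keller \cite{WK} for large
$z$. These results leave the following questions about a \emph{given}
potential.

(i) Can a tongue collapse if the least period of $v$ is $\pi$?

(ii) How much does the boundary of a single tongue say about $v$?

We answer both for real-analytic potentials. The main result (see Thm.
\ref{main}) is that, \emph{if $v$ is real-analytic with least period $\pi/m$,
then}
\begin{equation}\label{i4}
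\gamma_n\equiv0\quad\Longleftrightarrow\quad m\nmid n .
\end{equation}
Thus Ince's theorem holds for every analytic potential of least period $\pi$,
once countably many values of $z$ are excluded. In particular, every tongue
obeys a law of Levy--Keller type,
\begin{equation}\label{i5}
\gamma_n(z)=C_n|z|^{p_n}(1+O(z)),\qquad z\to0,
\end{equation}
with $C_n>0$ and a finite integer $p_n$. The exceptional set of $z$ can be
infinite, and (\ref{i4}) is false for $C^\infty$ potentials (see Sect.
\ref{comments}).

As for (ii), we prove (see Thm. \ref{inverse}) that \emph{any one of the
functions (\ref{i2}) determines an analytic potential up to the substitutions
$x\mapsto\pm x+\tau$}. Recovering a potential from one eigenvalue as a function
of the coupling is the geometric spectral inversion of R. Hall \cite{Ha}, who
treated symmetric monotone wells.

If $v$ attains its minimum or its maximum only once per period, (\ref{i4}) is
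easy, because for large $|z|$ the low eigenfunctions concentrate in one well.
The difficulty is to exclude exact coincidences between several wells, with
critical points of any order and with repeated critical values. In Sect.
\ref{curve} we show that one collapsed tongue forces many others to collapse.
This makes the problem semiclassical at every energy between $\min v$ and
$\max v$. In Sect. \ref{indep} we prove that the WKB series of essentially
different wells are independent; this is the main step. In Sect. \ref{proof}
we deduce that a collapsed tongue is carried by two mirror image wells, and we
locate these wells in two incompatible ways.

Lemma \ref{abel} is a variant of a theorem of Y. Colin de Verdi\`ere
\cite{CdV2} (see also \cite{GW}), and we use his argument. His results for
several wells assume distinct critical values and weakly transverse periods,
and such assumptions are not available here. The harmonic measure estimate in
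Sect. \ref{indep} is modelled on Carleman's uniqueness theorem for the
Stieltjes moment problem.

\section{Preliminaries}

Until Sect. \ref{comments} all potentials are real-valued, real-analytic and
nonconstant. The letters $c$ and $C$ denote positive constants.

1. Let $M(\lambda,z)$ be the monodromy matrix of $L_zy=\lambda y$ over
$[0,\pi]$. It is an entire function on $\CC^2$ of order at most $1/2$. Put
$$
\Sigma=\{(\lambda,z)\in\CC^2:\ (\tr M)^2=4\}.
$$
For real $z$ the points of $\Sigma$ are given by (\ref{i2}). A real
eigenfunction belonging to $\lambda_n^\pm$ has $n$ zeros in $[0,\pi)$, and
$\gamma_n(z)=0$ if and only if $M=\pm I$ at an end of the $n$-th gap
\cite{MW}.

By Rellich's theorem the pair $\lambda_n^\pm$ can be relabelled so as to form
two real-analytic functions on $\R$. We call them the \emph{edges of index
$n$}, and we call $\lambda_0$ the edge of index $0$. Near a real point,
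$\Sigma$ is the union of the complexified graphs of the edges through that
point. Let $E>\min v$. The minimax principle, with test functions supported
where $v\le E-c$, gives for an edge $\Lambda$ of index $n$
\begin{equation}\label{p1}
n^2+z\min v\le\Lambda(z)\le C(n+1)^2+z(E-c),\qquad z\geq0,
\end{equation}
where $c$ and $C$ depend only on $v$ and $E$. For $z<0$ one replaces $v$ by
$-v$. \vspace{3mm}

2. With $z=h^{-2}$ and $\lambda=Eh^{-2}$ the eigenvalue equation becomes
\begin{equation}\label{p2}
-h^2y''+v(x)y=Ey .
\end{equation}
A level $E\in(\min v,\max v)$ is \emph{regular} if it is not a critical value
of $v$. The components of $\{v<E\}$ are the \emph{wells}, and those of
$\{v>E\}$ are the \emph{barriers}.

Equation (\ref{p2}) has formal solutions $P^{-1/2}\exp(\pm\frac ih\int P\,dx)$,
where the series $P=\sum_{j\ge0}h^{2j}P_j$ is determined by
$P^2=E-v+h^2P^{1/2}(P^{-1/2})''$. By induction,
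\begin{equation}\label{p3}
P_0=(E-v)^{1/2},\qquad
P_j=\sum_{m=1}^{2j}p_{jm}(x)(E-v)^{1/2-j-m}\quad(j\geq1),
\end{equation}
where $p_{jm}$ is a universal real linear combination of products
$v^{(k_1)}\cdots v^{(k_m)}$ with $k_i\ge1$ and $\sum k_i=2j$. For a compact
interval $X$ set
$$
G_j^X(E)=\int_XP_j\,dx,\qquad E\notin(-\infty,\max\nolimits_Xv],
$$
with the principal branch of the root. Let $W$ be a well at a regular level
$E$. Choose $X$ so that its interior contains $\overline W$ and $v>E$ on
$X\setminus\overline W$, and put
\begin{equation}\label{p4}
I_j^W(E)=\re G_j^X(E+i0),\qquad
\theta^W(E,h)=\frac1\pi\sum_{j\ge0}h^{2j-1}I^W_j(E).
\end{equation}
Thus $I_j^W$ is half the integral of $P_j$ over a loop around $W$. In
particular,
\begin{equation}\label{p5}
I_0^W=\int_W(E-v)^{1/2}dx,\qquad
I_1^W=-\frac1{24}\frac{d^2}{dE^2}\int_W\frac{(v')^2\,dx}{(E-v)^{1/2}} .
\end{equation}
The series $\theta^W$ is formal; $\theta_N^W$ denotes its sum over $j\le N$.
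We use three standard facts of WKB theory.

(W1) (See \cite{Ol}, Ch. 6 and 11.) On a compact interval where $v\ne E$,
equation (\ref{p2}) has solutions with
$$
y_\pm=|v-E|^{-1/4}e^{\pm\frac1h\int\sqrt{v-E}}\,(1+O(h)),\qquad
hy_\pm'/y_\pm=\pm\sqrt{v-E}+O(h).
$$
For a fixed regular $E$, a nonzero real solution has
$\frac1{\pi h}\int_0^\pi(E-v)_+^{1/2}dx+O(1)$ zeros in $[0,\pi)$.

(W2) (The Bohr--Sommerfeld rule to all orders \cite{Du,CdV1}.) Let $W$, $E$
and $X$ be as in (\ref{p4}). For every $N$, the Dirichlet eigenvalues of
$-h^2d^2/dx^2+v$ on $X$ that lie near $E$ coincide, one for one and up to
$O(h^{2N+2})$, with the roots of $\theta_N^W(\cdot,h)\in\Z+\frac12$. The
estimate is uniform in compact analytic families of such wells.

(W3) (The Gevrey bound; see \cite{GG,AKKM,Ne}.) If $E-v$ is holomorphic,
bounded and bounded away from zero in a fixed complex neighborhood of a path,
then $|P_j|\le C^{j+1}(2j)!$ on the path.

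It follows from (W3) that, for a small fixed $\eta>0$, the formal solutions
with $P$ truncated at $j\le\eta/h$ solve (\ref{p2}) exactly after $v$ is
changed by $O(e^{-c/h})$. \vspace{3mm}

3. Next we describe the singularities of $G_j^X$. For even $r$ and $j\geq1$
put
$$
\beta_j(r)=(2j-1)\Big(\frac12+\frac1r\Big),\qquad
\kappa_j(r)=\int_0^\infty P_j\,dx\quad\text{for } v=-x^r,\ E=1 .
$$

\begin{Lemma}\label{local}
Let $v-U$ have a zero of order $r$ at $x_0$, let $X$ be a small interval
containing $x_0$, and let $t=E-U\neq0$ be small, $\im t\ge0$. The series below
converge, and in them $\alpha$ runs over a subset of $\frac1r\Z$ which is
bounded from below.

(a) If $r$ is odd and $x_0$ is interior to $X$, then, up to a function
holomorphic at $t=0$,
$$
G_j^X=\sum_{\alpha\notin\Z}d_\alpha\,(e^{-i\pi\alpha}-\sigma_\alpha)\,
t^{\alpha+1/2},\qquad d_\alpha\in\R,
$$
where the sign $\sigma_\alpha=(-1)^{r\alpha}$ depends only on $\alpha$.

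(b) If $x_0$ is a local maximum, then $G_j^X$ is a holomorphic function plus a
series in $t^{\alpha+1/2}$ and $t^k\log t$, $k=0,1,\dots$. If $x_0$ is
interior to $X$, only those $\alpha$ occur for which $r\alpha$ is odd. If
$x_0$ is an end of $X$, and $U-v\sim(a|x-x_0|)^r$ with $a>0$, then
\begin{equation}\label{p6}
G_j^X=\big(\kappa_j(r)\,a^{2j-1}+o(1)\big)\,t^{-\beta_j(r)},\qquad j\ge1 .
\end{equation}

(c) If $x_0$ is a local minimum and $W$ is the well around it, then $I_j^W$
is, for $t>0$, a series in $t^{\alpha+1/2}$.
\end{Lemma}

\begin{proof}
By (\ref{p3}), $G_j^X$ is a finite sum of $E$-derivatives of integrals
$\int_Xf(E-v)^{1/2}dx$ with $f$ real and analytic. Take an analytic coordinate
$\xi$ in which $v-U=-\xi^r$ in case (b), and $v-U=\xi^r$ otherwise. Expand
$f\,dx=\sum_{l\ge1}f_l\xi^{l-1}d\xi$ and put $\alpha=l/r$. Moving an end of
$X$ other than $x_0$ changes the integral by a holomorphic function. Modulo
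such functions,
\begin{align*}
r\int_0^\delta\xi^{l-1}(t+\xi^r)^{1/2}d\xi&=k_\alpha t^{\alpha+1/2},\\
r\int_0^\delta\xi^{l-1}(t-\xi^r)^{1/2}d\xi&=e^{-i\pi\alpha}k_\alpha t^{\alpha+1/2},
\end{align*}
where $k_\alpha=\Gamma(\alpha)\Gamma(-\alpha-\frac12)/\Gamma(-\frac12)$. If
$\alpha+\frac12$ is an integer, the right sides are multiples of
$t^{\alpha+1/2}\log t$ instead. All these coefficients are bounded in $l$, and
the holomorphic parts are $O(\delta^l)$ for $|t|\le\delta^r/2$. So we may sum
over $l$ and differentiate in $t$.

In case (a) the two sides of $x_0$ together give the factor
$e^{-i\pi\alpha}-(-1)^l$. It vanishes for integer $\alpha$, and it only
changes sign when $\alpha$ is replaced by $\alpha-1$. In case (b) the two
sides cancel for even $l$. In case (c) the integral of
$\xi^{l-1}(t-\xi^r)_+^{1/2}$ is a multiple of $t^{\alpha+1/2}$.

In view of the expansion, it suffices to check (\ref{p6}) for $t\downarrow0$.
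Then $|v^{(k)}|\le C(E-v)^{1-k/r}$, so $|P_j|\le C(E-v)^{1/2-j-2j/r}$.
Substitute $a|x-x_0|=t^{1/r}\xi$ and use dominated convergence.
\end{proof}

4. A point $x_1$ of a potential $v_1$ and a point $x_2$ of a potential $v_2$
are called \emph{congruent} if $v_2(x_2\pm x)\equiv v_1(x_1+x)$ for one of the
two signs. Two wells at the same level are \emph{congruent} if they contain
congruent points. By analyticity, an isometry of $\R$ then carries one
potential to the other, and one well onto the other.

\begin{Lemma}\label{abel}
Let two local minima have the same value. If the small wells around them have
the same functions $I_0$ and $I_1$, then the minima are congruent.
\end{Lemma}

\begin{proof}
Let the common value be $0$. The leading term of $I_0$ determines the order
$r$ and the leading Taylor coefficient of the potential. Let $s_\pm(u)$ be the
values of $|v'|$ at the two points where $v=u$. Then
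$$
I_0=\int_0^E\Big(\frac1{s_+}+\frac1{s_-}\Big)\sqrt{E-u}\,du,\qquad
I_1=-\frac{J''}{24},\quad J=\int_0^E\frac{s_++s_-}{\sqrt{E-u}}\,du .
$$
The functions $J$ of the two wells differ by an affine function. Both are
asymptotic to the same multiple of $E^{3/2-1/r}$, so their difference is
$o(E)$, and hence zero. By Abel inversion the wells have the same $s_++s_-$
and $1/s_++1/s_-$, and therefore the same unordered pair $\{s_+,s_-\}$. By
analyticity a branch of $v_2^{-1}$ has the form $\pm v_1^{-1}+\tau$, and the
lemma follows.
\end{proof}

\section{Components of the spectral curve}\label{curve}

A set of positive numbers is called \emph{sparse} if its intersection with
$[N,2N]$ can be covered by a number of unit intervals which is bounded in $N$.
Finite unions of sparse sets are sparse, and so are their images under
correspondences $x\mapsto cx+O(1)$.

For the Mathieu equation each component of $\Sigma$ contains all the
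eigenvalues of one symmetry class, by a theorem of F. W. Sch\"afke \cite{Sch}.
We need a weaker statement which holds for all potentials.

\begin{Proposition}\label{many}
Let $\Gamma$ be a union of irreducible components of $\Sigma$ which contains
the graph of an edge. Then the indices of the edges whose graphs lie in
$\Gamma$ do not form a sparse set.
\end{Proposition}

\begin{proof}
Let $\mathcal S$ be the set of distinct edges whose graphs lie in $\Gamma$,
and let $n(\Lambda)$ be the index of $\Lambda$. By the identity theorem, every
point of $\Gamma$ with real $z$ lies on one of these graphs.

By the theorem of Lelong and Stoll (\cite{LG}, Ch. 3), a union of components
of the zero set of an entire function of order at most $1/2$ is itself the
divisor of such a function. Let $F$ be this function for $\Gamma$, each
component being taken once, with $F(-1,0)=1$. For real $E$ put
$$
F_E(t)=F(-1+tE,t)=\sum_{k\ge0}\varphi_k(E)t^k .
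$$
Here $\varphi_k$ is a polynomial of degree at most $k$.

If $F_E(t)=0$, then there is a periodic or antiperiodic function $y\neq0$ with
$$
\int_0^\pi(|y'|^2+|y|^2)\,dx=t\int_0^\pi(E-v)|y|^2dx .
$$
Hence $t$ is real. Since $\Lambda'=\int v|y|^2$ for a normalized analytic
family of eigenfunctions, the same identity shows that $t(\Lambda'(t)-E)<0$ at
every root of $\Lambda(t)+1-tE$. So this function has at most one root on each
half-axis, and its roots are simple. By Hadamard's theorem,
$F_E(t)=\prod(1-t/t_i)$, where $t_i$ runs over these roots for all
$\Lambda\in\mathcal S$. Set
$$
f(R)=\prod_{\Lambda\in\mathcal S}\Big(1+\frac R{(n(\Lambda)+1)^2}\Big)
=\sum_k f_kR^k,\quad
T(R)=\sum_{\Lambda\in\mathcal S}\log^+\frac R{(n(\Lambda)+1)^2}.
$$

For $E\in[\max v+1,\max v+2]$, each edge gives one root, of size at least
$c(n(\Lambda)+1)^2$, by (\ref{p1}). Thus $|\varphi_k|\le C^kf_k$ on this
interval. Fix $E_0\in(\min v,\max v)$. By Chebyshev's inequality for
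polynomials the same bound, with a larger $C$, holds at $E_0$. Hence
$$
|F_{E_0}(iR)|\le f(CR),\qquad R>0 .
$$
But at $E_0$ each edge gives \emph{two} roots, one of each sign, of size at
most $C(n(\Lambda)+1)^2$. Hence $\log|F_{E_0}(iR)|\ge2T(R/C)$.

If the indices are sparse, then $\log f(R)=T(R)+O(1)$ and $T(R)=O(\log^2R)$.
We obtain $2T(R)\le T(C^2R)+O(1)$. Since $T(R)\to\infty$, this forces $T$ to
grow at least like a positive power of $R$, a contradiction.
\end{proof}

\section{Independence of the WKB series of different wells}\label{indep}

\begin{Theorem}\label{germs}
Let $x_1,\dots,x_s$ be pairwise non-congruent local maxima of analytic
functions $v_1,\dots,v_s$, all with the same value $U$. Let $X_i$ be a small
interval with $x_i$ in its interior, and let $m_1,\dots,m_s$ be nonzero real
numbers. Then, for infinitely many $j$, the function
$$
R_j(E)=\sum_{i=1}^sm_iG_j^{X_i}(E),\qquad E>U,
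$$
has no holomorphic extension to a neighborhood of $U$.
\end{Theorem}

\begin{proof}
We take $U=0$ and put $V_i=-v_i\geq0$. Choose $\rho>0$ so that $V_i>4\rho$ at
the ends of $X_i$. Suppose that $R_j$ is holomorphic at $0$ for all $j>j_0$.
We will show that the eigenvalues of the wells $V_i$ must then cancel each
other, and that they cannot. The letter $q$ denotes various positive
exponents which do not depend on $h$ or on the parameter $\ep$ below.
\vspace{2mm}

{\em Step 1.} For $E\in[-3\rho,0)$ the function $E+V_i$ has two simple zeros
in $X_i$. Deforming the path of integration around them, we continue
$G_j^{X_i}$ across the cut from either side. By (W3),
$|G_j^{X_i}|\le C^{j+1}(2j)!$ on the circle $|E|=3\rho$. If $j>j_0$, the two
continuations of $R_j$ agree near $0$, hence along the whole cut. So $R_j$ is
holomorphic in the disc $|E|\le3\rho$, and by the maximum principle
\begin{equation}\label{g1}
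|R_j(E)|\le C^{j+1}(2j)!,\qquad |E|\le3\rho,\quad j>j_0 .
\end{equation}

Let $\mu_{ik}(h)$, $k\geq1$, be the Dirichlet eigenvalues of
$-h^2d^2/dx^2+V_i$ on $X_i$; clearly $\mu_{ik}\ge ch^2k^2$. Write
$X_i=[b_i,b_i']$. Let $Y_i(E,h)$ be the value at $b_i'$ of the solution of
$$
h^2y''=(V_i+E)y,\qquad y(b_i)=0,\quad y'(b_i)=1 .
$$
Then $\partial_E\log Y_i=\sum_k(E+\mu_{ik})^{-1}$. This equation is (\ref{p2})
with $h^2$ replaced by $-h^2$. Put
$\widetilde P=\sum_{j\le\eta/h}(-1)^jh^{2j}P_j$. By (W3) and variation of
constants, for $|E-\rho|\le\rho/2$,
$$
Y_i=\frac h2\big(\widetilde P(b_i)\widetilde P(b_i')\big)^{-1/2}
\exp\Big(\frac1h\int_{X_i}\widetilde P\,dx\Big)\big(1+O(e^{-c/h})\big).
$$
The factors $\widetilde P(b_i)$ and $\widetilde P(b_i')$ are holomorphic,
bounded and bounded away from zero for $|E|\le3\rho$. Take logarithmic
derivatives, sum with the weights $m_i$, and use (\ref{g1}) for the terms with
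$j_0<j\le\eta/h$. We obtain a function $\Psi(E,h)$, holomorphic and uniformly
bounded for $|E|\le2\rho$, such that
\begin{equation}\label{g2}
H(E)=\sum_{i,k}\frac{m_i}{E+\mu_{ik}}
-\sum_{j\le j_0}(-1)^jh^{2j-1}R_j'(E)-\Psi(E,h)
\end{equation}
satisfies
\begin{equation}\label{g3}
H(E)=O(e^{-c/h}),\qquad|E-\rho|\le\rho/4 .
\end{equation}

{\em Step 2.} Put $E=\zeta^2$ with $\re\zeta>0$. The distance from $E$ to
$(-\infty,0]$ is at least $(\re\zeta)^2$. So (\ref{g2}) and (\ref{p3}) give
$|H|\le h^{-q}$ in the domain $\{\re\zeta>h,\ |\zeta|^2<2\rho\}$. In this
domain the harmonic measure of the set in (\ref{g3}), seen from a point
$\zeta$ near the origin, is at least $c(\re\zeta-h)$. By the two constants
theorem,
\begin{equation}\label{g4}
|H(E)|\le h^{-q}\exp\big(-c\,h^{-1}\re\sqrt E\,\big)
\quad\text{if $|E|$ is small and $\re\sqrt E\ge2h$.}
\end{equation}

{\em Step 3.} For every small $\ep>0$ we find an $h$ for which $H$ has a well
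separated pole near $-\ep$.

Let $r_i$ be the order of $V_i$ at $x_i$, and let $r=\max r_i$. Let $\pi A_i$
and $\pi B_i$ be the actions $I_0$ and $I_1$ of the well of $V_i$. The
substitution $x-x_i=\ep^{1/r_i}\xi$ turns $V_i/\ep$ into a compact analytic
family on a fixed $\xi$-interval. It turns $h$ into
$h\ep^{-1/2-1/r_i}\le h/\ep$. The rest of $X_i$ lies in the forbidden region,
and its effect on the rescaled eigenvalues is $O(e^{-c\ep/h})$. Hence, by
(W2), for $h\le\ep^2$ the eigenvalues $\mu_{ik}$ in $[\ep/2,2\ep]$ are given,
one for one, by
\begin{equation}\label{g5}
\Theta_i(\mu):=h^{-1}A_i(\mu)+hB_i(\mu)\in\Z+\tfrac12+O(h^3\ep^{-3}).
\end{equation}
Moreover, $\Theta_i'\asymp h^{-1}\ep^{1/r_i-1/2}$ on this interval. In
particular, consecutive eigenvalues of one well are at least $c\ell$ apart,
where
$$
\ell=h\,\ep^{1/2-1/r}.
$$

By Lemma \ref{local}(c), $A_i$ and $B_i$ are convergent series in fractional
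powers. Number the wells so that $A_1(\ep)\ge A_i(\ep)$ for small $\ep$. By
Lemma \ref{abel}, $(A_i,B_i)\not\equiv(A_1,B_1)$ for $i\ne1$. Put
$\omega_i=A_i(\ep)/A_1(\ep)$. There is then a $p>0$ such that, for small
$\ep$, all $|B_i(\ep)|$ are at most $\ep^{-p}$, and for each $i\ne1$
\begin{equation}\label{g6}
\text{either}\quad0<\omega_i\le1-\ep^p,\quad\text{or}\quad
\omega_i=1\ \text{ and }\ |B_i(\ep)-B_1(\ep)|\ge\ep^p .
\end{equation}

Fix $N=2p+10$. Apply Dirichlet's theorem on simultaneous approximation to the
numbers $\lceil\ep^{-N}\rceil\omega_i$. It gives an integer $k$ with
$\ep^{-N}\le k\le\ep^{-q}$ such that every $k\omega_i$ is within $\ep^p/8$ of
an integer. Let $h\sim A_1(\ep)/k$ be the root of $\Theta_1(\ep)=k+\frac12$.
Then
\begin{equation}\label{g7}
\ep^{q}\le h\le\ep^N
\end{equation}
and
$$
\Theta_i(\ep)=k\omega_i+\tfrac12\omega_i+h\big(B_i(\ep)-\omega_iB_1(\ep)\big).
$$
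The distance from this number to $\Z+\frac12$ is at least $\ep^p/4$ in the
first case of (\ref{g6}), and at least $h\ep^p$ in the second. By (\ref{g5}),
the first well has an eigenvalue $\mu_*=\ep+O(h^4\ep^{-3})$, while every other
eigenvalue of every well is at distance at least $ch^2\ep^{p+1}$ from $\ep$.
So the distance from $\mu_*$ to all the other $\mu_{ik}$ is at least $h^3$.
\vspace{2mm}

{\em Step 4.} Continue $H$ from the upper half-plane to a meromorphic function
in the disc $|E+\ep|<4\ell$. By Lemma \ref{local}(b) the functions $R_j'$,
$j\le j_0$, are $O(\ep^{-q})$ there. Let $\Pi(E)$ be the product of the
factors $E+\mu_{ik}$ with $|\mu_{ik}-\ep|<8\ell$. Their number is bounded. The
function $\Pi H$ is holomorphic in the disc, and is bounded there by $h^{-q}$.

On the smaller disc $|E+\ep-2i\ell|\le\ell$ we have
$$
h^{-1}\re\sqrt E\asymp h^{-1}\ell\,\ep^{-1/2}=\ep^{-1/r}.
$$
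So (\ref{g4}) and a second use of the two constants theorem give
$$
|(\Pi H)(-\mu_*)|\le h^{-q}\exp(-c\,\ep^{-1/r}).
$$
On the other hand, the residue of $H$ at $-\mu_*$ is $m_1\ne0$, so by Step 3
the left side is at least $h^q$. In view of (\ref{g7}) these two bounds are
incompatible as $\ep\to0$.
\end{proof}

For $v=-x^r$, $X=[-1,1]$ and $j\geq1$, the function $G_j^X$ differs from
$2\kappa_j(r)E^{-\beta_j(r)}$ by a function holomorphic at $0$. So the case
$s=1$ of the theorem shows that, for each even $r$,
\begin{equation}\label{g8}
\kappa_j(r)\ne0\quad\text{for infinitely many } j .
\end{equation}

We now turn to wells of arbitrary shape.

\begin{Proposition}\label{wells}
Let $W$ and $W'$ be non-congruent wells of periodic potentials $v$ and $w$,
possibly with $w=v$, at a level $E_0$ which is regular for both. Suppose that,
for a constant $c_0>0$ and all $j$,
\begin{equation}\label{w1}
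I_j^{W'}(E)=c_0\,I_j^W(E)
\end{equation}
near $E_0$. Then $c_0=2$ or $c_0=1/2$.
\end{Proposition}

\begin{proof}
{\em Step 1.} Extend $W$ and $W'$ to continuous families of wells $W(E)$ and
$W'(E)$, at whose ends $v-E$ and $w-E$, respectively, have zeros of odd order.
Let $(U_-,U_+)\ni E_0$ be the largest interval on which this is possible. We
claim that (\ref{w1}) holds at all regular levels in $(U_-,U_+)$.

By analyticity we only have to cross a critical value $U$. By Lemma
\ref{local}(a), the difference of the two sides of (\ref{w1}) is the sum of a
function analytic at $t=E-U=0$ and of
$$
\sum d_\alpha(\cos\pi\alpha-\sigma_\alpha)\,t^{\alpha+1/2}\quad(t>0),\qquad
\sum d_\alpha\sigma_\alpha\sin\pi\alpha\;|t|^{\alpha+1/2}\quad(t<0).
$$
The numbers $\alpha$ are non-integers with odd denominators. So the exponents
are not integers, and the trigonometric factors are not zero. If the
difference vanishes on one side of $U$, then the analytic function and all the
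$d_\alpha$ vanish. Hence the difference vanishes on the other side too.
\vspace{2mm}

{\em Step 2.} As $E\downarrow U_-$, the wells shrink to closed intervals $K$
and $K'$. Since $I_0^W\to0$ exactly when $K$ is a point, either both are
points or neither is. Suppose that neither is. Then their ends are zeros of
odd order. By maximality, at least one of $K$, $K'$ has interior local maxima
with value $U_-$.

For $E>U_-$ split the integrals in (\ref{w1}) into three parts: those over
small intervals around these maxima, those near the four ends, and the rest.
The third part is analytic at $U_-$. The singular terms of the second part are
powers $t^{\alpha+1/2}$ where $\alpha$ has an odd denominator. By Lemma
\ref{local}(b), the first part contains no such powers. So (\ref{w1}) implies
that, for every $j$, the function
$$
\sum_{\text{maxima in }K'}G_j^{X_i}-c_0\sum_{\text{maxima in }K}G_j^{X_i}
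$$
is holomorphic at $U_-$. Congruent maxima give equal terms, if the $X_i$ are
chosen accordingly. No maximum in $K$ is congruent to one in $K'$, because the
wells are not congruent. So after equal terms are collected all coefficients
are nonzero. This contradicts Theorem \ref{germs}.

Thus $K$ and $K'$ are non-congruent local minima with the value $U_-$. By
Lemma \ref{abel}, $c_0\ne1$. \vspace{2mm}

{\em Step 3.} As $E\uparrow U_+$, the four ends tend to zeros of $v-U_+$ and
$w-U_+$. By maximality at least one of these zeros has even order, and every
such zero is a local maximum. Let $r$ be the least even order that occurs. In
(\ref{p4}) we may let $X$ end exactly at the maxima.

For $j\geq1$ we compare the coefficients of $|E-U_+|^{-\beta_j(r)}$ in
(\ref{w1}). Ends of odd order do not contribute, by Lemma \ref{local}(a),
since $\beta_j(r)+\frac12$ has an even denominator. Ends of even order $r'>r$
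do not contribute, by (\ref{p6}), since $\beta_j(r')<\beta_j(r)$. An end $b$
of order $r$ contributes $\kappa_j(r)\cos(\pi\beta_j(r))\,a_b^{2j-1}$ with
$a_b>0$, and the cosine is not zero. By (\ref{g8}), for infinitely many $j$,
$$
\sum_{b\text{ in }W'}a_b^{2j-1}=c_0\sum_{b\text{ in }W}a_b^{2j-1},
$$
where the sums are over the ends of order $r$. Divide by the largest of the
numbers $a_b^{2j-1}$ and let $j\to\infty$. We get $k'=c_0k$, where
$k,k'\in\{0,1,2\}$ are not both zero. Since $c_0\ne1$, the proposition
follows.
\end{proof}

{\em Remark.} The factor $2$ does occur for the inner and outer wells of the
polynomial $x^2(x^2-1)^2$; see \cite{BDU}. It causes no difficulty below,
because twice a number in $\Z+\frac12$ is never in $\Z+\frac12$.

\section{The tongues of an analytic potential}\label{proof}

\begin{Theorem}\label{main}
Let $v$ be a real-valued real-analytic function with least period $\pi/m$,
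and let $n\geq1$. Then $\gamma_n(z)\equiv0$ if and only if $m$ does not divide
$n$. In particular, if the least period is $\pi$, then the zeros of each
$\gamma_n$ are isolated, and all gaps of $L_z$ are open for all but countably
many real $z$.
\end{Theorem}

We need two lemmas. Fix a regular level $E$, and for each well $W$ fix an
interval $X$ as in (\ref{p4}). We call $W$ \emph{resonant} for a given $h$ if
the Dirichlet problem on $X$ has an eigenvalue within $\exp(-h^{-1/2})$ of
$E$. By (W2) there is then a $\nu\in\Z+\frac12$ such that
\begin{equation}\label{r1}
\theta_N^W(E,h)=\nu+O(h^{2N+1})\qquad\text{for every } N .
\end{equation}

\begin{Lemma}\label{sparse}
Let $v$ and $w$ be periodic potentials, possibly equal. For almost every level
$E$ regular for both, and for any two non-congruent wells $W$ of $v$ and $W'$
of $w$ at that level, the numbers $1/h$ for which both wells are resonant form
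a sparse set.
\end{Lemma}

\begin{proof}
Fix an interval of regular levels and a pair of wells. Eliminating $h$ between
the two formal series, we write
$$
\theta^{W'}=\sum_{l\ge0}c_l(E)\,(\theta^W)^{1-2l},\qquad c_0=I_0^{W'}/I_0^W,
$$
with analytic $c_l$. If both wells are resonant, then by (\ref{r1}) there are
$\nu,\nu'\in\Z+\frac12$ with $\nu=I_0^W/(\pi h)+O(1)$ and
\begin{equation}\label{r2}
\nu'=\sum_{l\le N}c_l(E)\nu^{1-2l}+O(\nu^{-2N-1})\qquad\text{for every } N .
\end{equation}
It is enough to show that the numbers $\nu$ form a sparse set. There are three
cases.

(a) Some $c_l$ is not constant. Take the first such $l$, put $N=l+2$, and
restrict $E$ to a compact interval where $c_l'\ne0$. For large $\nu$ the
$E$-derivative of the sum in (\ref{r2}) has absolute value at least
$c\nu^{1-2l}$. So the set of $E$ at which the sum is within $\nu^{-2N}$ of a
given $\nu'$ has measure $O(\nu^{-5})$. Only $O(\nu)$ values of $\nu'$ matter.
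By the Borel--Cantelli lemma, for almost every $E$ only finitely many $\nu$
occur.

(b) All $c_l$ are constant, and $c_l\ne0$ for some $l\ge1$. Take the first
such $l$. Let $(\nu_1,\nu_1')$ and $(\nu_2,\nu_2')$ be large solutions with
$\nu_1<\nu_2\le2\nu_1$. From (\ref{r2}) with $N=l+1$,
$$
|\nu_1'\nu_2-\nu_2'\nu_1|\asymp(\nu_2-\nu_1)\,\nu_1^{1-2l}.
$$
The left side is thus a nonzero element of $\frac14\Z$. Hence
$\nu_2-\nu_1\ge c\nu_1$, and the set is sparse.

(c) $\theta^{W'}=c_0\theta^W$ with a constant $c_0$. By Proposition
\ref{wells}, $c_0$ is $2$ or $1/2$. Then $|\nu'-c_0\nu|\ge1/4$, and (\ref{r2})
has no large solutions.
\end{proof}

From now on wells are counted on the circle $\R/\pi\Z$. The \emph{Agmon
length} of an arc is the integral of $(v-E)_+^{1/2}$ over it.

\begin{Lemma}\label{agmon}
Fix a regular level $E$ and a sequence $h\to0$ along which the set
$\mathcal R$ of resonant wells does not change.

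(a) If (\ref{p2}) has a nonzero periodic or antiperiodic solution for each $h$
in the sequence, then $\mathcal R$ is not empty.

(b) If the monodromy of (\ref{p2}) is $\pm I$ for each $h$ in the sequence,
then $\mathcal R$ has at least two elements. If it has exactly two, then the
two arcs between them have the same Agmon length.
\end{Lemma}

\begin{proof}
Let $y=y_h$ be a nonzero real periodic or antiperiodic solution, and put
$f_h=\frac h2\log(y^2+h^2y'^2)$. These functions are $\pi$-periodic, and their
derivatives are uniformly bounded by (\ref{p2}). Normalizing $y$ and passing
to a subsequence, we may assume that $f_h\to f$ uniformly.

By (W1), $f$ is constant on each well. On each barrier
$f=\max(a_++\phi,\,a_--\phi)$, where $\phi'=(v-E)^{1/2}$ and
$a_\pm\in[-\infty,\infty)$. Thus, once $f$ starts to increase inside a
barrier, it increases at the rate $\phi'$ up to the end of that barrier.

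Call a well a \emph{peak} if $f$ decreases as we leave it on either side.
Cutting off $y$ in a small neighborhood of a peak, we get an approximate
Dirichlet eigenfunction with relative error $O(e^{-c/h})$. So every peak
belongs to $\mathcal R$. The maximum of $f$ is attained on a peak, which
proves (a).

In case (b) every solution is periodic or antiperiodic. Take any point $b$ in
a barrier, and take the solutions with $y(b)=0$. By (W1), $f$ increases as we
leave $b$ on either side. It keeps increasing at the rate $(v-E)_+^{1/2}$
until a peak is reached. So, if $W_-$ and $W_+$ are the wells of $\mathcal R$
nearest to $b$ on the left and on the right, then
\begin{equation}\label{r3}
f(W_+)-f(W_-)=d(b,W_+)-d(W_-,b),
\end{equation}
where $d$ denotes the Agmon lengths of the two arcs.

If $\mathcal R$ had one element, the left side of (\ref{r3}) would vanish for
every $b$, which is impossible. Suppose that it has two, joined by arcs of
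Agmon lengths $d_1$ and $d_2$. The left side of (\ref{r3}) is at most $d_2$ in
absolute value. Letting $b$ tend to an end of the first arc, we get
$d_1\le d_2$. By symmetry, $d_1=d_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $v$ has period $\pi/m$, the gaps whose indices are not divisible by $m$ are
closed, and the others are the gaps for the period $\pi/m$ (see \cite{DM},
Sect. 6). After rescaling, it remains to treat $m=1$. Suppose that some tongue
collapses. \vspace{2mm}

{\em Step 1.} Let $\Gamma\subset\Sigma$ be the union of the one-dimensional
components of the analytic set $\{M=I\}\cup\{M=-I\}$. The graph of an edge
lies in $\Gamma$ exactly when its tongue collapses. By Proposition \ref{many},
the set $S=\{n:\gamma_n\equiv0\}$ is not sparse. \vspace{2mm}

{\em Step 2.} Take a regular level $E$ for which Lemma \ref{sparse} holds with
$w=v$. By (\ref{p1}), for each $n\in S$ there is an $h_n$ with
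$\lambda_n^+(h_n^{-2})=Eh_n^{-2}$, and $h_n\to0$. For $h=h_n$ the monodromy of
(\ref{p2}) is $\pm I$. Counting zeros by (W1), we get $n=c/h_n+O(1)$. So the
numbers $1/h_n$ do not form a sparse set.

By Lemma \ref{sparse} there is a subsequence along which any two resonant
wells are congruent. We may assume that the set $\mathcal R$ of these wells is
fixed. By Lemma \ref{agmon} it has at least two elements.

Since $\pi$ is the least period, no nontrivial rotation of the circle
preserves $v$. Hence at most one reflection does. It follows that such a
reflection exists, and that $\mathcal R$ consists of two distinct mirror image
wells. After a translation, which does not depend on $E$, we have
$v(-x)=v(x)$, and one of the two wells lies in $(0,\pi/2)$. Put
$$
g(x,E)=\int_0^x(v-E)_+^{1/2}-\int_x^{\pi/2}(v-E)_+^{1/2},
\qquad0\le x\le\pi/2 .
$$
By Lemma \ref{agmon}(b), $g(\cdot,E)$ vanishes on that well. So, for almost
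every $E\in[\min v,\max v)$, and by compactness for every such $E$,
\begin{equation}\label{r4}
\text{there is an $x\in[0,\pi/2]$ with $g(x,E)=0$ and $v(x)\le E$.}
\end{equation}

{\em Step 3.} The function $g(\cdot,E)$ is constant on the components of
$\{v\le E\}\cap[0,\pi/2]$ and strictly increasing elsewhere. By (\ref{r4}) its
zero set $Z(E)$ is one of these components. If $E'$ is close to $E$, then
$Z(E')$ lies in a small neighborhood of $Z(E)$, because $g$ is continuous. In
this neighborhood $v$ increases strictly as we move away from $Z(E)$.
Therefore $Z(E')\subset Z(E)$ if $E'<E$, and $Z(E')\supset Z(E)$ if $E'>E$.
Hence the family $Z(E)$ is increasing on $[\min v,\max v)$.

The set $Z(\min v)$ is a single point $x_*$, at which $v$ attains its minimum.
We have shown that $g(x_*,E)=0$ for all $E\ge\min v$. Multiply by
$(E-\min v)^{s-3/2}$, $s>1/2$, and integrate in $E$. This gives
$$
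\int_0^{x_*}(v-\min v)^s\,dx=\int_{x_*}^{\pi/2}(v-\min v)^s\,dx .
$$
Both sides are analytic in $s>0$. Letting $s\to0$, we find $x_*=\pi/4$. Thus
$$
v(\pi/4)=\min v .
$$

The same tongue collapses for $-v$, which has the same reflection symmetry.
So we also have $v(\pi/4)=\max v$. This is impossible, since $v$ is not
constant.
\end{proof}

\section{A collateral result: recovery of the potential}

\begin{Theorem}\label{inverse}
Let $v$ and $w$ be nonconstant real-valued real-analytic functions of period
$\pi$. Suppose that one of the functions (\ref{i2}) for $v$ coincides, on an
interval of $z$, with one of the functions (\ref{i2}) for $w$. Then
$w(x)=v(\pm x+\tau)$ for some real $\tau$ and one of the two signs.
\end{Theorem}

\begin{proof}
The two potentials have a common edge $\Lambda$. By (\ref{p1}), the limits of
$\Lambda(z)/z$ as $z\to\pm\infty$ are the minimum and the maximum of the
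potential, so $v$ and $w$ have the same range. Let $\Gamma$ be the union of
the common components of their curves $\Sigma$. By Proposition \ref{many}, the
indices of the edges of $v$ in $\Gamma$ do not form a sparse set.

Take a level $E$ as in Lemma \ref{sparse}. As in Step 2 of the proof of
Theorem \ref{main}, we get a non-sparse set of numbers $1/h$ with
$(Eh^{-2},h^{-2})\in\Gamma$. By Lemma \ref{agmon}(a), for all small $h$ of
this kind both $v$ and $w$ have a resonant well. By Lemma \ref{sparse}, some
well of $v$ is congruent to a well of $w$.
\end{proof}

In particular, the perturbation series of the ground state energy
$\lambda_0(z)$ determines an analytic periodic potential up to translation and
reflection.

\section{Comments and examples}\label{comments}

1. Theorem \ref{main} needs analyticity. The next example can be taken in any
Gevrey class of order greater than $1$.

\begin{Proposition}\label{smooth}
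There is a real $C^\infty$ function $v$ with least period $\pi$ such that
$\gamma_n(z)\equiv0$ for all $n\equiv2\pmod4$.
\end{Proposition}

\begin{proof}
Let $\psi$ be a smooth function whose support is an interval in $(0,\pi/8)$.
Put
$$
v(x)=\sum_{k\in\{0,2,5,7\}+8\Z}\psi(x-k\pi/8).
$$
The distances between successive bumps are $2,3,2,1$ times $\pi/8$, so the
least period is $\pi$. Let $A$ and $B$ be the transfer matrices over a cell of
length $\pi/8$, with and without a bump. Then $M=(AB)^2(BA)^2$. If $\tr AB=0$,
both squares equal $-I$, and $M=I$.

Now $\tr AB$ is the discriminant of a Hill operator of period $\pi/4$. For
real $z$ its zeros in $\lambda$ are real and simple, and they depend
continuously on $z$. At $z=0$ they are the numbers $(4k+2)^2$, $k\geq0$. So
the gaps with indices $4k+2$ are closed for all $z$.
\end{proof}

2. The exceptional set in Theorem \ref{main} can be infinite. If
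$v=-4\cos2x-2\cos4x$, then $zv$ is the potential (\ref{i3}) with
$\alpha=t=\sqrt z$. So infinitely many gaps are closed at each of the values
$z=1,4,9,\dots$. Also, the family $zv$ cannot be replaced by one which is
quadratic in the parameter, as (\ref{i3}) with a fixed integer $t$ shows. Our
proof does not cover general lines $v_0+zv$, because Lemma \ref{abel} does not
extend to them. \vspace{3mm}

3. For trigonometric polynomials, Theorem \ref{main} says that the
cancellations in the sums over walks of \cite{DM} cannot go on to all orders.
In fact they stop at an order which depends only on $n$ and on the degree.

\begin{Proposition}\label{order}
For all $n,K\geq1$ there is a number $p(n,K)$ with the following property. If
$$
v(x)=\sum_{k=1}^K\big(a_ke^{2ikx}+\overline a_ke^{-2ikx}\big),\qquad
\gcd\{k:a_k\ne0\}=1,
$$
then (\ref{i5}) holds with $C_n>0$ and $p_n\le p(n,K)$.
\end{Proposition}

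\begin{proof}
The function $\gamma_n$ is the absolute value of the difference of two edges,
so (\ref{i5}) follows from Theorem \ref{main}. Near the zero potential the
square of the length of the $n$-th gap is an analytic function of $\re a_k$
and $\im a_k$. Hence $\gamma_n(z)^2=\sum_lQ_lz^l$, where the $Q_l$ are
polynomials in these variables. By Hilbert's basis theorem, the ideal
generated by all the $Q_l$ is generated by those with $l\le2p$, for some
$p=p(n,K)$. If these vanished at $v$, the $n$-th tongue would collapse.
\end{proof}

Here $p(n,1)=n$ by \cite{LK}. The proof gives no explicit value of $p(n,K)$
for larger $K$.

\end{document}
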